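\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\vmin}{v_{\alpha}^{min}}
\newcommand{\PSH}{\mathrm{PSH}(X,\theta)}
\newcommand{\cohomology}{H^{1,1}(X,\mathbb{R})}

\title[A Short Construction of Green Currents]
{A Short Construction of Green Currents in Pseudo-effective Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

Consider a dominant meromorphic self-map $f$ of a connected compact K\"ahler
manifold $X$, and a pseudo-effective class $\alpha\in\cohomology$ with
$$f^*\alpha=\lambda\alpha,\qquad \lambda>1.$$
A positive closed $(1,1)$ current $S$ will be called \emph{invariant} if
$f^*S=\lambda S$. The map $f$ is \emph{1-regular} if $(f^n)^*$ and $(f^*)^n$
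agree on $\cohomology$ for all $n\geq1$. For such maps one tries to obtain a
canonical invariant current in $\alpha$, the Green current, by pulling back
smooth forms.

Earlier constructions required positivity of $\alpha$, such as nefness.
Bayraktar \cite[Theorem 1.2]{Ba} gave a criterion that applies to any
pseudo-effective eigenclass. It is stated in terms of the envelope
$$\vmin:=\sup\{\phi:\ \phi\ \text{is $\theta$-psh and}\ \phi\leq0\},$$
where $\theta\in\alpha$ is a smooth form, fixed from now on. We give a shorter
proof of his theorem.

\begin{thm}[Bayraktar]\label{main}
Let $f$, $\alpha$ and $\lambda$ be as above. Suppose that $f$ is 1-regular and
that
\begin{equation*}
\lambda^{-n}\,\vmin\circ f^n\longrightarrow0\quad\text{in }L^1(X).\tag{$\star$}
\end{equation*}
Then $\alpha$ contains an invariant positive closed current $T_\alpha$ such that
$$\lambda^{-n}(f^n)^*\theta'\longrightarrow T_\alpha
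\quad\text{for every smooth form }\theta'\in\alpha.$$
In addition:
\begin{itemize}
\item[(1)] $T_\alpha$ is less singular than every invariant positive closed
current in $\alpha$;
\item[(2)] $T_\alpha$ is extreme in the cone of invariant positive closed
$(1,1)$ currents with class in $\mathbb{R}^+\alpha$.
\end{itemize}
\end{thm}

The word ``invariant'' is missing from (2) in \cite{Ba}. It is present in the
usual form of this property (see \cite[\S2]{DDG}), and without it the
assertion is false already for $z\mapsto z^2$ (Example \ref{circle}). Remark
\ref{cone} shows what is true in the larger cone.

As in \cite{Ba}, we pull back $\vmin$ to get a decreasing sequence of
potentials, and the difficulty is to show that it does not tend to $-\infty$.
In \cite{Ba} this is done by Sibony's method \cite{Si}. One first builds an
auxiliary invariant current, using Ces\`aro means and the weak continuity of
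$f^*$ \cite{Meo}. One then compares the sequence with its potential by a
telescoping identity and $(\star)$.

We replace that construction by one inequality. The suprema $m_n$ of the
potentials satisfy
$$m_n\ \geq\ \lambda^{-1}m_n-C,$$
as one sees on any small open set where $f$ is biholomorphic. Since
$\lambda>1$, they are bounded below. No auxiliary current, averaging or
continuity theorem for $f^*$ is needed. The limit is the greatest
$\theta$-psh fixed point of an order-preserving affine operator, and this gives
(1) and (2).

Sections 2 and 3 collect standard facts on potentials and on pull-backs.
Section 4 contains the proof of Theorem \ref{main}, followed by a comparison
with earlier work.

\section{Preliminaries}

\subsection{Quasi-plurisubharmonic functions}
Put $k=\dim X$ and choose a K\"ahler form $\omega$. A function is \emph{qpsh}
if locally it is the sum of a smooth function and a psh function
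$\not\equiv-\infty$. A qpsh function $\phi$ is \emph{$\theta$-psh} if
$\theta+dd^c\phi\geq0$, and we write $\PSH$ for the set of these functions. By
the $dd^c$-lemma, each positive closed current in $\alpha$ equals
$\theta+dd^c\phi$ for a \emph{potential} $\phi\in\PSH$, unique up to an
additive constant. To say that $\alpha$ is pseudo-effective is to say that
$\PSH\neq\emptyset$.

If $u\in L^1(X)$ and $\theta+dd^cu\geq0$, then $u$ agrees almost everywhere
with a $\theta$-psh function, with which we identify it. An equality or
inequality between $\theta$-psh functions that holds almost everywhere on an
open set holds everywhere on that set.

We use Hartogs' lemma in the following form (see \cite[Theorem 3.2.12]{Ho} and
\cite{GZ}): \emph{a sequence in $\PSH$ that is uniformly bounded above either
tends to $-\infty$ uniformly, or has a subsequence converging in $L^1(X)$ to an
element of $\PSH$.} In particular, a decreasing sequence in $\PSH$ whose
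suprema are bounded below converges to an element of $\PSH$, in $L^1(X)$ and
almost everywhere. Here is another well-known consequence.

\begin{lem}\label{sup}
For each non-empty open set $V\subset X$ there is a constant $C_V$ such that
$\sup_V\phi\geq\sup_X\phi-C_V$ for all $\phi\in\PSH$.
\end{lem}

\begin{proof}
Otherwise there are $\phi_j\in\PSH$ with $\sup_X\phi_j=0$ and
$\sup_V\phi_j\to-\infty$. These two properties exclude the two alternatives in
Hartogs' lemma.
\end{proof}

\subsection{Minimal singularities}
The current $\theta+dd^c\phi$ is \emph{less singular} than $\theta+dd^c\psi$ if
$\psi\leq\phi+C$ for a constant $C$. The envelope $\vmin$ comes from
\cite{DPS}. Its upper semicontinuous regularization is $\theta$-psh and
non-positive, hence equal to $\vmin$. Thus $\vmin\in\PSH$, and by definition
\begin{equation}\label{env}
\phi\leq\vmin+\sup_X\phi\qquad\text{for all }\phi\in\PSH.
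\end{equation}

\section{Pull-backs by Meromorphic Maps}

Let $I_f$ be the indeterminacy set of $f$, and let $\pi_1,\pi_2:\Gamma\to X$ be
the projections from a desingularization of its graph, so that
$f=\pi_2\circ\pi_1^{-1}$. Being dominant, $f$ is a local biholomorphism outside
a proper analytic subset. Preimages of null sets are therefore null, and
composition with $f$ respects inequalities and limits that hold almost
everywhere.

Let $\mathcal{D}$ be the space of differences of positive closed $(1,1)$
currents, and $\mathcal{E}\subset L^1(X)$ the space of differences of qpsh
functions. They contain the smooth closed real $(1,1)$ forms and the smooth
real functions, respectively. By the $dd^c$-lemma, a real function
$u\in L^1(X)$ lies in $\mathcal{E}$ exactly when $dd^cu\in\mathcal{D}$.

The pull-back $f^*:=(\pi_1)_*\pi_2^*$, with $\pi_2^*$ defined by composing local
potentials with $\pi_2$, is a linear operator on $\mathcal{D}$. It preserves
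positivity, induces the map $f^*$ on $\cohomology$, and is the ordinary
pull-back on $X\setminus I_f$. It takes smooth forms to forms with $L^1$
coefficients (see \cite[\S2]{DG} for these facts). If $u$ is qpsh, then
$u\circ\pi_2$ is qpsh, hence integrable, and its push-forward by $\pi_1$ is
$u\circ f$. Since push-forward commutes with $dd^c$, we get
\begin{equation}\label{ddc}
f^*(dd^cu)=dd^c(u\circ f)\quad\text{and}\quad u\circ f\in\mathcal{E}
\qquad\text{for all }u\in\mathcal{E}.
\end{equation}

The hypothesis of 1-regularity concerns classes. The next lemma transfers it to
forms; compare \cite[Theorem 5.3]{Ba} for projective $X$.

\begin{lem}\label{iterate}
If $f$ is 1-regular, then $(f^*)^n\eta=(f^n)^*\eta$ for every smooth closed real
$(1,1)$ form $\eta$ and every $n\geq1$.
\end{lem}

\begin{proof}
As $\eta$ is a difference of K\"ahler forms, we may assume that it is K\"ahler.
The two currents agree outside a proper analytic set $Z$, chosen so that
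$x,f(x),\dots,f^{n-1}(x)$ avoid $I_f$ when $x\notin Z$. The current
$(f^n)^*\eta$ has $L^1$ coefficients, so it has no mass on $Z$. Hence
$$R:=(f^*)^n\eta-(f^n)^*\eta=\mathbf{1}_Z\,(f^*)^n\eta\geq0.$$
By 1-regularity $R$ is cohomologous to zero. So $\int_XR\wedge\omega^{k-1}=0$,
and $R=0$.
\end{proof}

\section{Green Currents}

\begin{proof}[Proof of Theorem \ref{main}]
Write $\lambda^{-1}f^*\theta=\theta+dd^c\gamma$ with $\gamma\in\mathcal{E}$. The
function $\gamma$ is smooth off $I_f$, because $dd^c\gamma$ is. Define an
order-preserving affine operator on $\mathcal{E}$ by
$$Lu:=\gamma+\lambda^{-1}u\circ f.$$
From \eqref{ddc} and from the definition, respectively,
\begin{align}
\theta+dd^c(Lu)&=\lambda^{-1}f^*(\theta+dd^cu),\label{lift}\\
L^nu-L^nw&=\lambda^{-n}(u-w)\circ f^n.\label{diff}
\end{align}
By \eqref{lift}, $L$ maps $\PSH$ to itself. Subtract a constant from $\gamma$ so
that $L\vmin\leq0$. Then $L\vmin\leq\vmin$ by \eqref{env}, so
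$$g_n:=L^n\vmin$$
is a decreasing sequence in $\PSH$.

\smallskip
\emph{Existence.} Choose a non-empty open set $U\Subset X\setminus I_f$ that $f$
maps biholomorphically onto an open set $V$. Put $m_n:=\sup_Xg_n\in\mathbb{R}$.
On $U$ we have $g_n\geq g_{n+1}=\gamma+\lambda^{-1}g_n\circ f$, so Lemma
\ref{sup} gives
\begin{equation}\label{key}
m_n\ \geq\ \inf_U\gamma+\lambda^{-1}\sup_Vg_n
\ \geq\ \inf_U\gamma+\lambda^{-1}(m_n-C_V).
\end{equation}
Thus $m_n\geq(\lambda\inf_U\gamma-C_V)/(\lambda-1)$ for all $n$, and $g_n$
converges to some $g\in\PSH$, in $L^1(X)$ and almost everywhere. Passing to the
limit almost everywhere in $g_{n+1}=Lg_n$ gives $Lg=g$. By \eqref{lift}, the
positive closed current
$$T_\alpha:=\theta+dd^cg$$
is invariant.

\smallskip
\emph{Convergence.} A smooth form in $\alpha$ can be written
$\theta'=\theta+dd^ch$ with $h$ smooth, hence bounded. By \eqref{diff} and
$(\star)$,
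$$L^nh=g_n+\lambda^{-n}h\circ f^n-\lambda^{-n}\vmin\circ f^n\longrightarrow g
\quad\text{in }L^1(X).$$
Lemma \ref{iterate} and \eqref{lift} now give
$\lambda^{-n}(f^n)^*\theta'=\theta+dd^c(L^nh)\to T_\alpha$. In particular
$T_\alpha$ does not depend on the choice of $\theta$.

\smallskip
\emph{Proof of (1).} Let $S=\theta+dd^cu$ be an invariant positive closed
current. By \eqref{lift}, $Lu-u$ is a constant. Adding $a\in\mathbb{R}$ to $u$
lowers this constant by $(1-\lambda^{-1})a$, so \emph{$S$ has exactly one
potential fixed by $L$}. Take $u$ to be this potential. Applying $L^n$ to
\eqref{env} gives $u\leq g_n+\lambda^{-n}\sup_Xu$, and therefore $u\leq g$.

\smallskip
\emph{Proof of (2).} Suppose that $T_\alpha=S_1+S_2$ with $S_1,S_2$ non-zero
elements of the cone. They have positive mass, so their classes are non-zero.
Thus $\{S_i\}=t_i\alpha$ with $t_i>0$ and $t_1+t_2=1$. Let $u_i$ be the fixed
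potential of $S_i/t_i$. Since $L$ is affine, $t_1u_1+t_2u_2$ is a fixed
potential of $T_\alpha$, so it equals $g$. As $u_1,u_2\leq g$, this forces
$u_1=u_2=g$. Hence $S_i=t_iT_\alpha$.
\end{proof}

\begin{rem}
Condition $(\star)$ and 1-regularity were used only for the convergence of
pull-backs of smooth forms. So for any dominant $f$, every pseudo-effective
class with $f^*\alpha=\lambda\alpha$ and $\lambda>1$ contains an invariant
positive closed current satisfying (1) and (2).
\end{rem}

The construction of Green currents by decreasing potentials goes back to
Forn\ae ss and Sibony \cite{FS,Si}, for $X=\mathbb{P}^k$. The idea of starting
from $\vmin$ to obtain monotonicity is Bayraktar's. Our proof of (1) is the
usual comparison of potentials, written in terms of $L$. The deduction of (2)
from it is an observation of Forn\ae ss and Sibony (see \cite[\S2]{DDG}).
Reaching the greatest fixed point of a monotone operator by iterating from above
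is the classical Tarski--Kantorovich scheme.

What differs from these works is the lower bound \eqref{key}. Diller and Guedj
\cite{DG}, for nef classes, and Diller, Dujardin and Guedj \cite{DDG}, on
surfaces, use Sibony's argument at this point, as does \cite{Ba}. The closest
precedent we know for avoiding that argument is Guedj's integration by parts
\cite[pp.~2377--2378]{Gu}, which is pointed out as an alternative in
\cite[\S2]{DG}. The construction in \cite{Gu} is made under an additional
cohomological hypothesis.

We finish by explaining the wording of (2).

\begin{example}\label{circle}
Take $X=\mathbb{P}^1$, $f(z)=z^2$ and $\lambda=2$, and let $\theta$ be the
Fubini--Study form of mass one. Then $f$ is 1-regular and $\vmin=0$, so
$(\star)$ holds. With $dd^c\log|z|=\delta_0$, the current
$T_\alpha=dd^c\log^+|z|$ is normalized arc length on the unit circle. Its
restrictions to the upper and lower half circles are positive closed $(1,1)$
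currents in the class $\alpha/2$. They add up to $T_\alpha$ and are not
proportional to it. So $T_\alpha$ is not extreme among \emph{all} positive
closed currents with class in $\mathbb{R}^+\alpha$.
\end{example}

\begin{rem}\label{cone}
In the larger cone, extremality holds in the limit. Suppose that
$T_\alpha=S_1+S_2$, where $S_i\in t_i\alpha$ are non-zero positive closed
currents, not necessarily invariant. Then
$$\lambda^{-n}(f^*)^nS_i\longrightarrow t_iT_\alpha.$$
To see this, choose potentials $u_i$ of $S_i/t_i$ with $t_1u_1+t_2u_2=g$, and a
constant $c$ with $u_1,u_2\leq c$. By \eqref{env}, the functions
$w_{i,n}:=g_n+\lambda^{-n}c-L^nu_i$ are non-negative. Moreover
$$t_1w_{1,n}+t_2w_{2,n}=g_n+\lambda^{-n}c-g\longrightarrow0\quad\text{in }L^1(X).$$
Hence $L^nu_i\to g$ in $L^1(X)$, and \eqref{lift} gives the claim.
\end{rem}

\end{document}
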